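\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of the Reifenberg theorem\\ for minimal cones in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2006 David, De Pauw and Toro extended Reifenberg's topological disk
theorem to the singularities of soap films: a closed subset of $\R^3$ that
stays close to a minimal cone in every ball centered on it is locally the
image of such a cone under a bi-H\"older map of space. We give a short,
self-contained proof with explicit constants. It treats the three kinds of
cones at once and never locates the singular points of the set. The map is
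the limit of the flow of a single vector field.
\end{abstract}

\section{Introduction}\label{intro}

Reifenberg's work of 1960 on the Plateau problem \cite{R} contains a
criterion for a closed set to be locally a bi-H\"older disk: it is enough
that the set be close to a plane in every small ball centered on it. See
\cite{S}, \cite{HW1}, \cite{HW2} and \cite{N} for later proofs.

Soap films need more models than planes. By Taylor's theorem of 1976
\cite{Ta}, their tangent cones are of three kinds: a plane, three half
planes that meet along a line at $120^\circ$, or the cone over the edges of
a regular tetrahedron from its center. We call these sets, in any position
in $\R^3$, \emph{minimal cones}. David, De Pauw and Toro \cite{DDT} proved
the analogue of Reifenberg's theorem for minimal cones, and David \cite{D}
used it in the regularity theory of almost-minimal sets. Their proof splits
the set into three strata, parameterizes the singular curves, then the
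faces, and finally extends the map to space. Liang and Zhang \cite{LZ}
recently treated cones over simplicial complexes, also by stratifying the
set and working up through the strata.

The purpose of this paper is to prove the main theorem of \cite{DDT} without
a stratification. Balls are open, $d_A$ denotes the distance to the set $A$,
and
\begin{equation}\label{defD}
D_{x,r}(E,F)=\frac1r\max\Big\{\sup_{E\cap B(x,r)}d_F\,,\
\sup_{F\cap B(x,r)}d_E\Big\}.
\end{equation}

\begin{theorem}[David, De Pauw, Toro]\label{main}
Let $0<\e<10^{-15}$ and set $\alpha=10^{14}\e$. Let $E\subset\R^3$ be a
closed set with $0\in E$. Suppose that every ball $B(x,r)\subset B(0,2)$
with $x\in E$ comes with a minimal cone $Z(x,r)$ through $x$ for which
\begin{equation}\label{hyp}
D_{x,r}(E,Z(x,r))\le\e .
\end{equation}
Set $Z=Z(0,2)$. Then there is a homeomorphism $f$ of $\R^3$ such that
\begin{gather}
|f(x)-x|\le\alpha\quad\text{for }x\in\R^3,\label{move}\\
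f(z)\in E\iff z\in Z\quad\text{for }z\in B(0,19/10),\label{onto}\\
\frac{|x-y|^{1+\alpha}}{1+\alpha}\le|f(x)-f(y)|\le
(1+\alpha)|x-y|^{\frac1{1+\alpha}}\quad\text{if }|x-y|\le2,\label{holder}\\
\frac{|x-y|}{1+\alpha}\le|f(x)-f(y)|\le(1+\alpha)|x-y|
\quad\text{if }|x-y|\ge1.\label{far}
\end{gather}
In particular,
\begin{gather}
B(0,1)\subset f(B(0,3/2))\subset B(0,2),\label{inc1}\\
E\cap B(0,1)\subset f(Z\cap B(0,3/2))\subset E\cap B(0,2).\label{inc2}
\end{gather}
\end{theorem}

Since $f$ is onto and $\alpha<1/10$, the last two lines follow from
\eqref{move} and \eqref{onto}. So do the sharper inclusions of
\cite[Remark 1.1]{DDT}.

\begin{remark}
Theorem 1.1 of \cite{DDT} states \eqref{holder} for all $x,y\in B(0,3/2)$.
This needs a harmless correction for distant points. With
$s=\log(1+\alpha)$, the left side of \eqref{holder} exceeds the right side
as soon as $\log|x-y|>s/\sinh s$. Thus no map satisfies \eqref{holder} when
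$|x-y|\ge 2.72$, whatever $\alpha>0$ is. This is the reason for the two
ranges above. Together they give \eqref{holder} on all of $B(0,3/2)$, with
the same exponents and with the two factors $1+\alpha$ replaced by
$1+3\alpha$.
\end{remark}

\begin{remark}
The proof uses the fact that a minimal cone cuts space into convex pieces.
It does not cover the variants in higher codimension of
\cite[Theorem 2.2]{DDT} and \cite{LZ}, and we do not discuss the $C^1$
estimates that \cite{DDT} obtains under stronger hypotheses.
\end{remark}

Here is the idea. A minimal cone is the set where the largest of two, three
or four affine functions is tied with the second largest, and the gap between
these two values is the distance to the cone. Affine functions are easy to
average. When we average those of the cones that approximate $E$ at scale
$2^{-t}$, the new gap $G(x,t)$ is an approximate distance to $E$. A vector
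field preserves $G$ if it preserves the differences between the leading
averaged functions. This is a linear system, so its local solutions can be
glued by a partition of unity. The flow of the resulting field carries $Z$
to $E$ in the limit $t\to\infty$. No induction on scales, degree theory or
extension step is needed. Beyond calculus, we only use the existence of the
flow of a Lipschitz vector field and Gronwall's inequality.

Several ingredients are borrowed. The description of the cones by ties is
standard for bubble clusters; see for instance \cite[Section 2.3]{MX}. In
the case of planes, Hong and Wang \cite{HW1}, \cite{HW2} and Naber \cite{N}
build the approximation at each scale directly from $E$, and Naber does it
through an approximate distance function. Gluing local vector fields and
integrating is the method of Thom's isotopy lemma \cite{Th}, \cite{Ma};
compare also Moser \cite{Mo}. The last step, which balances distortion
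against displacement to get H\"older bounds, is the usual one, as in
\cite{DDT}. What we add is the averaging of the cones and the conserved
quantity $G$.

In Section \ref{geometry} we compare two nearby cones. In Section
\ref{charts} we average these comparisons to get charts, which give the
vector field and the function $G$ in Section \ref{field}. Theorem \ref{main}
is deduced in Section \ref{flow}.

\section{The chambers of a minimal cone}\label{geometry}

Let $m\in\{2,3,4\}$ and let $e_1,\dots,e_m\in\R^3$ be the vertices of a
regular simplex with center $0$ and side $2$. Thus $|e_i|^2=2-2/m$ and
$e_i\cdot e_j=-2/m$ for $i\ne j$, so that
\begin{equation}\label{norms}
|e_i|\le\sqrt{3/2}\quad\text{and}\quad|e_i+e_j|\le\sqrt2\quad(i\neq j).
\end{equation}
Pick $c\in\R^3$ and set $\ell_i(y)=\frac12\,e_i\cdot(y-c)$. For $i\ne j$ the
gradient of $\ell_i-\ell_j$ is a unit vector. Also,
\begin{equation}\label{shift}
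\begin{gathered}
\text{replacing $y$ by $y+se_i$ adds $s$ to each $\ell_i-\ell_j$, $j\ne i$,}\\
\text{and does not change $\ell_j-\ell_k$ when $j,k\ne i$.}
\end{gathered}
\end{equation}

Let $X$ be the set of points where $\max_i\ell_i$ is attained by at least
two indices. Any $y$ can be written $y=c+w-\sum s_ie_i$, with $w$ orthogonal
to all the $e_i$ and $\min_is_i=0$, and then $\ell_i(y)-\ell_j(y)=s_j-s_i$.
So $y\in X$ exactly when at least two of the $s_i$ vanish. For $m=2,3,4$
this gives the three kinds of minimal cones, in all positions. We fix one
such representation for each cone.

Set $g_i=\min_{j\ne i}(\ell_i-\ell_j)$, a concave function. The components
of $\R^3\setminus X$ are the convex sets $C_i=\{g_i>0\}$, which we call the
\emph{chambers} of $X$. Since $C_i$ is an intersection of half spaces and
the $\ell_i-\ell_j$ have unit gradients, $d_X=g_i$ on $C_i$. Hence for every
$y$, counting values with multiplicity,
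\begin{equation}\label{gap}
d_X(y)=\text{the largest of the $\ell_i(y)$ minus the second largest}.
\end{equation}

Different cones number their chambers differently, so we shall name a
chamber by a point in it. For $p\in C_i$ and $q\in C_j$, set
\[
L_{pq}=\ell_i-\ell_j .
\]
This is $0$ when $i=j$. For a second cone $X'$ we write $L'_{pq}$. The next
lemma is the only comparison between cones that we need. Norms of
derivatives are operator norms.

\begin{lemma}\label{compare}
Let $0<\eta<1/2$, and let $X$, $X'$ be minimal cones such that
$|d_X-d_{X'}|\le\eta$ on $B(0,40)$. Set
$P=\{p\in B(0,12)\,;\,d_X(p)>\eta\}$. Then $P$ does not meet $X'$, and two
points of $P$ share a chamber of $X$ if and only if they share a chamber of
$X'$. In addition, there is an affine map $\tau:\R^3\to\R^3$, equal to the
identity if $X'=X$, such that
\begin{gather}
L_{pq}\circ\tau=L'_{pq}\quad\text{for }p,q\in P,\label{tau1}\\
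|\tau(x)-x|\le300\eta\ \text{ on }B(0,2),\qquad|D\tau-I|\le8\eta.\label{tau2}
\end{gather}
\end{lemma}

\begin{proof}
The set $K_i=\{y\in B(0,40)\,;\,g_i(y)>\eta\}$ is convex and $d_{X'}>0$ on
it, so it lies in a single chamber of $X'$. It contains $P\cap C_i$. Hence
$P$ misses $X'$, and points of $P$ that share a chamber of $X$ share one
of $X'$.

Now let $p\in P\cap C_i$ and $q\in P\cap C_j$, with $i\ne j$. Set $L=L_{pq}$
and $\nu=\nabla L$. We first find a point well inside the face between $C_i$
and $C_j$. Let $y_0$ be the zero of $L$ on $[p,q]$. It lies within $12$ of
$p$ or of $q$, so $\ell_i(y_0)=\ell_j(y_0)\ge\ell_k(y_0)-12$ for all $k$.
Set $y=y_0+16(e_i+e_j)$. By \eqref{norms} and \eqref{shift}, $|y|<35$ and
$\ell_i(y)=\ell_j(y)\ge\ell_k(y)+4$ for $k\ne i,j$. Therefore $y\in X$, and
$g_i=L$ and $g_j=-L$ on $B(y,2)$. If $\Delta$ denotes the closed unit disk
centered at $y$ in the plane $\{L=0\}$, we get that
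\begin{equation}\label{sides}
z+s\nu\in K_i\ \text{ and }\ z-s\nu\in K_j
\quad\text{for $z\in\Delta$ and $\eta<s\le1$}.
\end{equation}

Suppose that $p$ and $q$ share a chamber of $X'$. This chamber contains
$K_i$ and $K_j$, hence $y\pm\nu$, and $d_{X'}$ is concave on it. But
$d_{X'}(y\pm\nu)\ge1-\eta$ while $d_{X'}(y)\le\eta$, a contradiction. This
proves the statement about chambers.

It follows that $L'=L'_{pq}$ has a unit gradient, is positive on $K_i$, and
is negative on $K_j$. By \eqref{sides}, $\nabla L'\cdot\nu>0$ and (letting
$s$ tend to $\eta$) $|L'|\le\eta$ on $\Delta$. So the component of
$\nabla L'$ orthogonal to $\nu$ has length at most $\eta$, and
$|\nabla L'-\nu|\le2\eta$. Since $|L'(y)-L(y)|\le\eta$ and $|y|<35$,
\begin{equation}\label{close}
|\nabla(L'_{pq}-L_{pq})|\le2\eta,\qquad
|L'_{pq}-L_{pq}|\le75\eta\ \text{ on }B(0,2).
\end{equation}

We may assume that $P\neq\emptyset$. Fix $o\in P$. For each $i$ such that
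$C_i$ meets $P$, set $w_i=L'_{po}-L_{po}$, where $p\in P\cap C_i$; the
choice of $p$ does not matter. Define
\[
\tau(x)=x+\sum_iw_i(x)\,e_i .
\]
At most three of the $w_i$ are nonzero, so \eqref{tau2} follows from
\eqref{close} and \eqref{norms}. If $p\in P\cap C_i$ and $q\in P\cap C_j$,
then \eqref{shift} gives $L_{pq}\circ\tau=L_{pq}+w_i-w_j$. This is
$L'_{pq}$, because $L_{pq}=L_{po}-L_{qo}$ and $L'_{pq}=L'_{po}-L'_{qo}$.
\end{proof}

\section{A partition of unity and local charts}\label{charts}

Let $E$, $Z$ and $\e$ be as in Theorem \ref{main}. We shall use the
constants
\[
\eta=10^5\e,\qquad\kappa=5\cdot10^5\eta,\qquad
\delta=200\kappa=\alpha/10<10^{-2}.
\]
Time $t\ge0$ corresponds to the scale $r(t)=10^{-4}2^{-t}$. The region that
matters is
\[
W=\big\{(x,t)\,;\ t\ge0,\ |x|<1.95,\ d_E(x)<r(t)\big\},
\]
which is open in $\R^3\times[0,\infty)$.

Set $\psi(s)=1-10|s|^3+15s^4-6|s|^5$ for $|s|\le1$, and $\psi(s)=0$
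otherwise. This function is $C^2$ and positive on $(-1,1)$, its integer
translates add up to $1$, $|\psi'|\le2$, and $|\psi''|\le6$. For each index
$a=(k,n)$, where the \emph{level} $k\ge0$ is an integer and
$n\in\mathbb Z^3$, set $r_a=r(k)$, $c_a=r_an$, and
\[
\theta_a(x,t)=\psi(t-k)\prod_{j=1}^3\psi\Big(\frac{x_j}{r_a}-n_j\Big)
\quad\text{on }\R^3\times[0,\infty).
\]
Then $\sum_a\theta_a=1$, and each point lies in at most $16$ of the
relatively open boxes $Q_a=\{\theta_a>0\}$. Outside $Q_a$, the function
$\theta_a$ vanishes with its first and second derivatives. Also,
\begin{equation}\label{box}
|x-c_a|<2r_a\quad\text{and}\quad r_a/2<r(t)<2r_a
\quad\text{for }(x,t)\in Q_a.
\end{equation}
Call $a$ \emph{active} if $Q_a$ meets $W$. Call $a$ and $b$ \emph{neighbors}
if $Q_a$ meets $Q_b$; this includes $b=a$. The levels of neighbors differ by
at most $1$, so $r_a\le2r_b$ and $|c_a-c_b|<6r_b$.

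We now attach a cone $Z_b$ to each $b$ that has an active neighbor. By
\eqref{box} and the definition of $W$, we can choose
$\xi_b\in E\cap B(0,1.96)$ with $|\xi_b-c_b|<14r_b$. Notice that
$B(\xi_b,300r_b)\subset B(0,2)$. Take $Z_b=Z$ if $b$ has level $0$, and
$Z_b=Z(\xi_b,300r_b)$ otherwise. In both cases \eqref{hyp} says that a point
of $B(\xi_b,300r_b)$ that lies in one of the sets $E$, $Z_b$ is within
$2\cdot10^4\e r_b=\eta r_b/5$ of the other. For $x\in B(\xi_b,100r_b)$, the
points of $E$ and of $Z_b$ nearest to $x$ lie in $B(\xi_b,300r_b)$, and so
$|d_E(x)-d_{Z_b}(x)|\le\eta r_b/5$. If $a$ is any neighbor of $b$, then
$B(c_a,40r_a)\subset B(\xi_b,100r_b)$, and hence
\begin{equation}\label{approx}
|d_E-d_{Z_b}|\le\eta r_a/2\quad\text{on }B(c_a,40r_a).
\end{equation}
We write $L^b_{pq}$ for the functions $L_{pq}$ of the cone $Z_b$.

Let $a$ be active. By \eqref{approx}, for each neighbor $b$ of $a$ we can
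apply Lemma~\ref{compare} to $X=Z_a$ and $X'=Z_b$, with $c_a$ as origin and
$r_a$ as unit of length. The set $P$ of the lemma becomes
\[
P_a=\{p\in B(c_a,12r_a)\,;\,d_{Z_a}(p)>\eta r_a\}.
\]
Let $\tau_{ab}$ be the resulting affine map, and define the chart
\[
\Phi_a(x,t)=\sum_b\theta_b(x,t)\,\tau_{ab}(x)\quad\text{for }(x,t)\in Q_a.
\]
Here and below, such sums run over the $b$ for which $\theta_b(x,t)>0$.
Since $L^a_{pq}$ is affine and $\sum_b\theta_b=1$, \eqref{tau1} shows that
for $p,q\in P_a$ and $(x,t)\in Q_a$,
\begin{equation}\label{key}
L^a_{pq}(\Phi_a(x,t))=\sum_b\theta_b(x,t)\,L^b_{pq}(x)=:u_{pq}(x,t).
\end{equation}
The definition of $u_{pq}$ does not involve $a$. This is what will make the
charts compatible.

\begin{lemma}\label{est}
Let $a$ be active, and take $r_a$ as the unit of length in $\R^3$, leaving
$t$ unchanged. Then $h(x,t)=\Phi_a(x,t)-x$ satisfies
\[
|h|\le300\eta,\qquad|Dh|\le\kappa,\qquad|D^2h|\le\kappa\quad\text{on }Q_a,
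\]
where $D$ is the derivative in the four variables $(x,t)$.
\end{lemma}

\begin{proof}
We have $h=\sum_b\theta_b\,(\tau_{ab}-\mathrm{id})$, with at most $16$ terms
at each point. Since $r_b\ge1/2$, the first partial derivatives of
$\theta_b$ are bounded by $4$ and the second ones by $24$. Thus
$|D\theta_b|\le8$ and $|D^2\theta_b|\le96$. By \eqref{tau2} and \eqref{box},
$|h|\le300\eta$,
\[
|Dh|\le(16\cdot8\cdot300+8)\eta\le\kappa,\qquad
|D^2h|\le16\,(96\cdot300+2\cdot8\cdot8)\eta\le\kappa.\qedhere
\]
\end{proof}

\section{A vector field and a conserved distance}\label{field}

For $a$ active, let $v_a$ be the velocity with which a point must move to
keep $\Phi_a$ constant. That is, define $v_a$ on $Q_a$ by
\begin{equation}\label{va}
\partial_t\Phi_a+(D_x\Phi_a)\,v_a=0 ;
\end{equation}
this is possible because $|D_x\Phi_a-I|\le\kappa$. Then set
\[
v=\sum_{a\text{ active}}\theta_a\,v_a\quad\text{on }\R^3\times[0,\infty),
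\]
where each term is extended by $0$ outside $Q_a$.

\begin{lemma}\label{lemv}
The field $v$ is $C^1$, with $|v(x,t)|\le\delta r(t)$ and
$|D_xv(x,t)|\le\delta$.
\end{lemma}

\begin{proof}
In the units of Lemma \ref{est}, \eqref{va} gives
$|v_a|\le\kappa/(1-\kappa)\le2\kappa$. Differentiating \eqref{va} gives
$(1-\kappa)|Dv_a|\le|D^2h|\,(1+|v_a|)$, so $|Dv_a|\le2\kappa$. As $\theta_a$
and $D\theta_a$ vanish outside $Q_a$, these bounds show that $\theta_av_a$
is $C^1$. In the original units, $|v_a|\le2\kappa r_a\le4\kappa r(t)$,
$|D_xv_a|\le2\kappa$, and $|D_x\theta_a|\le4/r_a$. Hence
$|v|\le4\kappa r(t)$ and $|D_xv|\le2\kappa+16\cdot8\kappa\le\delta$.
\end{proof}

\begin{lemma}\label{lemG}
For $(x,t)\in W$, the number
\[
G(x,t)=d_{Z_a}(\Phi_a(x,t))
\]
is the same for all $a$ such that $(x,t)\in Q_a$. On $W$ we have
\begin{equation}\label{Gd}
|G(x,t)-d_E(x)|\le\delta r(t)\quad\text{and}\quad G(x,0)=d_Z(x).
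\end{equation}
If $\gamma'(t)=v(\gamma(t),t)$ and $(\gamma(t),t)\in W$ for all $t$ in an
interval, then $G(\gamma(t),t)$ is constant on that interval.
\end{lemma}

\begin{proof}
Fix $(x,t)\in W$, write $r=r(t)$, and let $A$ be the set of indices $a$ such
that $(x,t)\in Q_a$. They are all active and neighbors of each other. We
name chambers by the points of
\[
P(x,t)=\{p\in B(x,5r)\,;\,d_E(p)>r\},
\]
a set which does not depend on any cone. By \eqref{box} and \eqref{approx},
$P(x,t)\subset P_a$ for every $a\in A$. For $p,q\in P(x,t)$, write $p\sim q$
when $p$ and $q$ share a chamber of $Z_a$. By Lemma \ref{compare}, this
relation is the same for all $a\in A$.

Take $a\in A$, let $\ell_i$, $e_i$, $g_i$, $C_i$ refer to $Z_a$, and set
$y=\Phi_a(x,t)$. By Lemma~\ref{est}, \eqref{box} and \eqref{approx},
\begin{equation}\label{yx}
|y-x|\le600\eta r\quad\text{and}\quad
|d_{Z_a}(y)-d_E(x)|\le601\eta r\le\delta r .
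\end{equation}
In particular $d_{Z_a}(y)<2r$. Let $J$ be the set of indices $i$ such that
$\ell_i(y)$ is at least the second largest of $\ell_1(y),\dots,\ell_m(y)$.
We claim that
\begin{equation}\label{named}
p_i:=y+4re_i\ \text{ lies in }\ C_i\cap P(x,t)\quad\text{for }i\in J.
\end{equation}
Indeed $g_i(y)\ge-d_{Z_a}(y)>-2r$ by \eqref{gap}, so $g_i(p_i)>2r$ by
\eqref{shift}. That is, $p_i\in C_i$ and $d_{Z_a}(p_i)>2r$. Next
$|p_i-x|\le(4\sqrt{3/2}+600\eta)\,r<5r$, and then \eqref{approx} gives
$d_E(p_i)>r$. This proves \eqref{named}.

Thus the chambers of the two largest $\ell_i(y)$ both meet $P(x,t)$. By
\eqref{gap} and \eqref{key},
\[
d_{Z_a}(y)=\max_{p}\,\min_{q\not\sim p}L^a_{pq}(y)
=\max_{p}\,\min_{q\not\sim p}u_{pq}(x,t),
\]
where $p$ and $q$ range over $P(x,t)$. The right side does not depend on
$a$, so $G$ is well defined. The first half of \eqref{Gd} is in \eqref{yx}.
If $t=0$, all the indices in $A$ have level $0$ and their cone is $Z$, so
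$\Phi_a(x,0)=x$. This gives the second half.

We turn to the last assertion. Fix $p,q\in P(x,t)$. For each $b\in A$,
\eqref{key} says that $u_{pq}=L^b_{pq}\circ\Phi_b$ near $(x,t)$, so
$\partial_tu_{pq}+v_b\cdot\nabla_xu_{pq}=0$ at $(x,t)$, by \eqref{va}.
Multiply by $\theta_b(x,t)$ and sum over $b\in A$. Since $(x,t)$ was any
point of $W$, we obtain
\begin{equation}\label{transport}
(\partial_tu_{pq}+v\cdot\nabla_xu_{pq})(x,t)=0
\quad\text{if $(x,t)\in W$ and $p,q\in P(x,t)$}.
\end{equation}

Let $\gamma$ be as in the statement, fix $t$, and define $a$, $J$ and the
$p_i$ as above, with $x=\gamma(t)$. For $s$ close to $t$ we still have
$(\gamma(s),s)\in Q_a$ and $p_i\in P(\gamma(s),s)$ for $i\in J$, because
these conditions are open. By \eqref{key} and \eqref{transport}, the
differences
\[
(\ell_i-\ell_j)\big(\Phi_a(\gamma(s),s)\big)=u_{p_ip_j}(\gamma(s),s),
\qquad i,j\in J,
\]
are constant for $s$ near $t$. By continuity, the values at
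$\Phi_a(\gamma(s),s)$ of the $\ell_k$, $k\notin J$, stay below those of the
$\ell_i$, $i\in J$. So the gap between the two largest values does not
change. By \eqref{gap}, $G(\gamma(s),s)$ is locally constant, hence
constant.
\end{proof}

\section{The parameterization}\label{flow}

We now deduce Theorem \ref{main} from Lemmas \ref{lemv} and \ref{lemG}. The
field $v$ is bounded and $\delta$-Lipschitz in $x$, so the equation
\[
\partial_tf_t(x)=v(f_t(x),t),\qquad f_0(x)=x,
\]
defines homeomorphisms $f_t$ of $\R^3$ for all $t\ge0$. By Gronwall's
inequality, $f_t$ and $f_t^{-1}$ are $e^{\delta t}$-Lipschitz. Since
$|v|\le\delta r(t)$ and $\int_t^\infty r(s)\,ds\le2r(t)$, the $f_t$ converge
uniformly to a map $f$, and
\begin{equation}\label{tail}
|f_s-f_t|\le2\delta r(t)\ \text{ for }s\ge t,\qquad|f-f_t|\le2\delta r(t).
\end{equation}
Taking $t=0$ gives \eqref{move}.

\medskip\noindent{\bf Proof of \eqref{onto}.}
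Let $z\in B(0,19/10)$ and set $\gamma(t)=f_t(z)$. By \eqref{tail},
$|\gamma(t)|<1.95$ for all $t$. So $(\gamma(t),t)\in W$ exactly when
$d_E(\gamma(t))<r(t)$.

Suppose that $z\in Z$. Then $d_E(z)\le2\e<r(0)$, so the curve starts in $W$,
with $G(z,0)=0$. As long as it stays in $W$, Lemma \ref{lemG} gives
$G(\gamma(t),t)=0$, and hence $d_E(\gamma(t))\le\delta r(t)$. By continuity
there can be no first time at which $d_E(\gamma(t))=r(t)$. Thus
$d_E(\gamma(t))\le\delta r(t)$ for all $t$, and $f(z)\in E$.

Conversely, suppose that $f(z)\in E$. Then $d_E(\gamma(t))\le2\delta r(t)$
by \eqref{tail}, so the curve never leaves $W$. By Lemma \ref{lemG},
\[
d_Z(z)=G(z,0)=G(\gamma(t),t)\le3\delta r(t)\quad\text{for all }t,
\]
and $z\in Z$.

\medskip\noindent{\bf Proof of \eqref{holder} and \eqref{far}.}
Let $d=|x-y|>0$. By \eqref{tail}, for every $t\ge0$,
\[
e^{-\delta t}d-\delta2^{-t}\le|f(x)-f(y)|\le e^{\delta t}d+\delta2^{-t}.
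\]
If $d\le1$, choose $t$ so that $2^{-t}=d^2$. Then
$e^{\delta t}\le d^{-3\delta}$, and
\[
(1-\delta)\,d^{1+3\delta}\le|f(x)-f(y)|\le(1+\delta)\,d^{1-3\delta}.
\]
This implies \eqref{holder}, because $\alpha=10\delta<1/10$. If $d\ge1$,
choose $t=0$ to get
\[
(1-\delta)\,d\le|f(x)-f(y)|\le(1+\delta)\,d,
\]
which implies \eqref{far}. It also implies \eqref{holder} for $1\le d\le2$.
Indeed in that range $d^{1+\alpha}\le2^\alpha d$ and
$d^{1/(1+\alpha)}\ge2^{-\alpha}d$, while
$2^\alpha\le1+\frac45\alpha\le(1+\alpha)(1-\delta)$.

\medskip
By \eqref{holder} and \eqref{far}, $f$ is a homeomorphism onto its image.
Finally let $w\in\R^3$, and set $z_k=f_k^{-1}(w)$. By \eqref{tail}, the
sequence $\{z_k\}$ is bounded and $f(z_k)$ tends to $w$. So $w=f(z)$ for any
limit point $z$ of the sequence, and $f$ is onto. Theorem \ref{main} is
proved.\qed

\end{document}
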